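\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[french,english]{babel}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\V{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

{\LARGE \centerline{Stably non trivializable $CR$ vector bundles}}
{\LARGE \centerline{and stably non integrable involutive structures}}
\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a $CR$ vector bundle over a compact embedded $CR$ manifold which, on no neighborhood of a given point, is a uniform limit of locally trivializable $CR$ bundles. For line bundles this cannot happen, by the approximate Poincar\'e lemma. Thus Baouendi--Treves approximation has no general nonabelian counterpart. The same mechanism gives a smooth involutive structure which, on no neighborhood of a given point, can be approximated by structures admitting first integrals on that neighborhood.
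\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous construisons, sur une vari\'et\'e $CR$ compacte plong\'ee, un fibr\'e vectoriel $CR$ qui n'est limite uniforme de fibr\'es localement trivialisables sur aucun voisinage d'un point donn\'e. L'approximation de Baouendi--Treves n'a donc pas d'analogue non ab\'elien g\'en\'eral. Le m\^eme m\'ecanisme fournit une structure involutive dont la non-int\'egrabilit\'e est stable.
\end{abstract}
\end{otherlanguage}

\section{Introduction}

A holomorphic vector bundle can be described by an integrable $\opa$-operator or by holomorphic transition matrices. Over a $CR$ manifold the first description is the more general one. Webster \cite{W} showed that the two agree over strictly pseudoconvex hypersurfaces of real dimension at least seven. Brinkschulte and Hill \cite{BH} found, over compact Lorentzian $CR$ manifolds of $CR$ dimension different from three, line bundles with no $CR$ trivialization on any open set. These are the bundle counterparts of the non embeddable $CR$ structures of Nirenberg \cite{N}, Jacobowitz--Treves \cite{JT} and LeBrun \cite{L}; see \cite{HN,C} for later examples.

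Such obstructions tend to disappear under an arbitrarily small perturbation. In real dimension three, every $CR$ structure is a limit of real analytic ones. LeBrun's manifolds become locally embeddable when the underlying metric is replaced by a nearby analytic one. For line bundles over an embedded base there is a general principle. The \emph{approximate Poincar\'e lemma} \cite[Theorem II.6.1]{T}, which extends the Baouendi--Treves theorem \cite{BT} to forms, says that a smooth closed $(0,1)$-form is, near any point, a $\mathcal C^\infty$ limit of exact forms. So every $CR$ line bundle is locally a limit of trivial ones, whatever the Levi form.

This raises a basic question. Formal integrability does not imply integrability, but does it imply integrability up to an arbitrarily small error? We show that it does not.

\begin{theorem}\label{main}
Let $n\geq 7$, $k\geq 3$ and $r\geq 4$. There exist a smooth compact generic $CR$ submanifold $M$ of type $(n,k)$ in a complex torus, a point $p\in M$, and a $CR$ vector bundle $E=(M\times\C^r,\opa_M+A)$ with the following property. For every open neighborhood $U$ of $p$ there is $\gamma>0$ such that every $CR$ vector bundle $(U\times\C^r,\opa_M+A')$ with
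$$\sup_U|A'-A|<\gamma$$
fails to be locally $CR$ trivializable at some point of $U$.

The bundle $E$ is an iterated extension of trivial line bundles, and $A$ can be taken arbitrarily small in $\mathcal C^\infty$.
\end{theorem}

Thus the non locally trivializable bundles have nonempty interior, on every neighborhood of $p$ and even in the uniform topology. A $CR$ bundle with locally embeddable total space is locally trivializable \cite[\S2]{BH}. Hence none of these nearby bundles has a locally embeddable total space.

In the second theorem the whole system of vector fields is allowed to vary.

\begin{theorem}\label{involutive}
There is a smooth involutive structure $\V$ of corank $6$ on $\R^{13}$ with the following property. Let $U$ be any open neighborhood of the origin. If an involutive structure $\V'$ on $U$ is sufficiently $\mathcal C^1$-close to $\V$, then every $\mathcal C^1$ solution of $\V'$ on $U$ has a critical point. In particular, $\V|_U$ is not a limit of structures that have first integrals on $U$.
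\end{theorem}

We know of no earlier example in which a local obstruction of either kind is stable under perturbation.

The obstruction is holonomy. In Section 3 we produce a flat connection over a \emph{contractible} base with nontrivial holonomy along a loop on which the first integrals are constant. It comes from three lacunary Laurent series. Any two of them can be multiplied, but their triple product is not associative. This is in the spirit of Schwartz's example $(\delta\cdot x)\cdot\frac1x\neq\delta\cdot(x\cdot\frac1x)$ \cite{S}, and we encode it in $4\times4$ unipotent matrices, as one does for triple Massey products \cite{D}. In Section 4 we make the holonomy depend on a real parameter and vanish on an interval. Local triviality would force the dependence to be analytic. This step is modeled on Haefliger's obstruction to analytic foliations \cite{Ha}. As in \cite{N}, the final examples are obtained by accumulating small perturbations at a point.

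\section{Definitions}

An \emph{involutive structure} of corank $m$ is a subbundle $\V$ of corank $m$ of the complexified tangent bundle that is closed under brackets. Equivalently, its annihilator $T'$ generates an ideal of forms that is closed under $d$. A \emph{solution} is a function annihilated by $\V$. A system of \emph{first integrals} on $U$ consists of $m$ solutions whose differentials are independent at every point of $U$.

Our $CR$ manifolds of type $(n,k)$ are graphs
$$M=\{(z,w)\in\C^n\times\C^k:\ \im w=\Phi(\re w,z)\},$$
with coordinates $(\re w,z)$. Here $T'$ is spanned by the $dz_j$ and the $dw_j$. The $(0,q)$-forms are the $q$-forms modulo the ideal generated by $T'$, and $\opa_M$ is induced by $d$.

A \emph{$CR$ vector bundle} structure on $M\times\C^r$ is an operator $\opa_A=\opa_M+A$, where $A$ is an $r\times r$ matrix of smooth $(0,1)$-forms with
$$\opa_MA+A\wedge A=0.$$
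We call it the bundle $A$. It is \emph{locally $CR$ trivializable} at a point if near that point there is a smooth invertible matrix $s$ with $\opa_As=0$. Such an $s$ is a \emph{$CR$ frame}. Bundles and frames restrict to $CR$ submanifolds of $M$.

We write $E_{ij}$ for the elementary matrices. If $A$ is strictly upper triangular and $t\in\R$, we let $A[t]$ be the matrix with entries $t^{j-i}A_{ij}$. For constant $t$ this operation preserves the flatness equation.

We use three classical results.

\medskip\noindent
(a) \emph{Lewy's theorem} \cite[Chapter 14]{B}. If the Levi form of a smooth real hypersurface of $\C^N$ has eigenvalues of both signs at a point, then every smooth $CR$ function defined near that point extends holomorphically to a full neighborhood of it.

\medskip\noindent
(b) \emph{Koszul--Malgrange and Grauert} \cite{KM,G}. A bundle $A$ over an open ball of $\C^n$ has a global frame $s$ with $\opa_As=0$.

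\medskip\noindent
(c) \emph{Kohn's theory} \cite[Chapter V]{FK}. Let $Y$ be a compact strictly pseudoconvex $CR$ manifold of real dimension five. On $\C^r$-valued $(0,1)$-forms consider
$$\mathcal Q_A(\phi)=\|\opa_A\phi\|^2+\|\opa_A^*\phi\|^2 .$$
One has $\|\phi\|_{1/2}^2\leq C(\mathcal Q_A(\phi)+\|\phi\|^2)$. The associated operator $\Box_A$ has compact resolvent, and its kernel consists of smooth forms and is isomorphic to $H^{0,1}(Y,A)$. Since $A$ is a term of order zero, the estimate reduces to the case $A=0$, and the domain of the closed form $\mathcal Q_A$ does not depend on $A$. We put
$$h(A)=\dim H^{0,1}(Y,A).$$
This number depends only on the isomorphism class of the bundle.

\section{Construction of a connection with nontrivial holonomy}

For $(u,v)\in(\C^*)^2$ put $y=(\log|u|,\log|v|)$. Consider the open convex sets
\begin{gather*}
D_1=\{y_1<0,\ 2y_1<y_2\},\qquad D_3=\{y_2<0,\ 2y_2<y_1\},\\
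D_2=\{4y_1+y_2>0,\ y_1+4y_2>0\}.
\end{gather*}
They have no common point, but they meet in pairs:
\begin{gather*}
y^{12}=(-1,5)\in D_1\cap D_2,\qquad y^{23}=(5,-1)\in D_2\cap D_3,\\
y^{13}=(-1,-1)\in D_1\cap D_3 .
\end{gather*}

\begin{lemma}\label{series}
There are Laurent series $f_1,P_1,R_1$; $f_2,P_2,Q_2,R_2$; $f_3,Q_3,R_3$ in $(u,v)$ such that those with subscript $j$ converge normally over $D_j$, and
\begin{align}
f_1f_2&=P_1+P_2, & f_1Q_2&=R_1+R_2 &&\text{over }D_1\cap D_2,\label{i12}\\
f_2f_3&=Q_2+Q_3, & P_2f_3&=R_2+R_3 &&\text{over }D_2\cap D_3,\label{i23}\\
&& f_1Q_3-P_1f_3&=R_3-R_1+1 &&\text{over }D_1\cap D_3.\label{i13}
\end{align}
\end{lemma}

For numbers, (\ref{i12}), (\ref{i23}) and the equality $f_1(f_2f_3)=(f_1f_2)f_3$ would give (\ref{i13}) without the term $1$.

\medskip
{\it Proof.} Let $\mathcal E=\{1,9,81,\dots\}$ and $\mathcal O=\{3,27,\dots\}$ be the even and the odd powers of $3$. Call $(\mu,\nu)\in\mathcal E\times\mathcal O$ \emph{adjacent} if $\nu=3\mu$ or $\mu=3\nu$. Put $\sgn(\mu,\nu)=1$ in the first case and $-1$ in the second. Summing over adjacent pairs, we have
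\begin{equation}\label{cancel}
\sum_\mu\sgn(\mu,\nu)=0\ \text{ for every }\nu,\qquad
\sum_\nu\sgn(\mu,\nu)=\begin{cases}1,&\mu=1,\\0,&\mu>1.\end{cases}
\end{equation}
For symbols $a,b\in\{0,+,-\}$ define
$$[a,b]=\sum\sgn(\mu,\nu)\,u^{\,i-\mu}\,v^{\,l-\nu}.$$
The sum is over all adjacent pairs and over the following values of $i$ and $l$. If $a=0$, then $i=0$. If $a=+$, then $i\in\mathcal E$ and $i>\mu$. If $a=-$, then $i\in\mathcal E$ and $i<\mu$. The symbol $b$ restricts $l$ in the same way, with $\mathcal O,\nu$ in place of $\mathcal E,\mu$. Set
\begin{gather*}
f_1=\sum_{i\in\mathcal E}u^i,\qquad f_2=[0,0],\qquad f_3=\sum_{l\in\mathcal O}v^l,\\
P_1=[+,0],\qquad P_2=[-,0],\qquad Q_2=[0,-],\qquad Q_3=[0,+]+u^{-1},\\
R_1=[+,-],\qquad R_2=[-,-],\qquad R_3=[-,+].
\end{gather*}

If $i>\mu$, then $i-\mu\geq8\mu>2\nu$. If $i<\mu$, then $\frac89\mu\leq\mu-i\leq\mu$. The analogous bounds hold for $l$. So, apart from the monomial $u^{-1}$, the exponents $(\alpha,\beta)$ of the series with subscript $1$, $2$, $3$ lie respectively in the cones generated by
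$$(1,0),\,(2,-1);\qquad(-4,-1),\,(-1,-4);\qquad(0,1),\,(-1,2).$$
The set $D_j$ is exactly where both generators of the $j$-th cone have negative scalar product with $y$. Locally uniformly over $D_j$, the terms are therefore bounded by $e^{-c(|\alpha|+|\beta|)}$ with $c>0$. In each series all summation indices are $O(|\alpha|+|\beta|)$. This proves normal convergence.

Where both factors converge, a product may be rearranged freely. Split $f_1\cdot[0,b]$ according to whether $i>\mu$, $i<\mu$ or $i=\mu$. The terms with $i=\mu$ cancel by the first formula of (\ref{cancel}). Hence
$$f_1\cdot[0,b]=[+,b]+[-,b].$$
Taking $b=0$ and $b=-$ gives (\ref{i12}). Taking $b=+$ gives, over $D_1\cap D_3$,
\begin{equation}\label{one}
f_1Q_3=[+,+]+R_3+u^{-1}f_1 .
\end{equation}
Split $[a,0]\cdot f_3$ in the same way. By the second formula of (\ref{cancel}), the terms with $l=\nu$ cancel except when $\mu=1$. What remains of them is $u^{-1}$ if $a=0$, nothing if $a=-$, and $\sum_{i>1}u^{i-1}=u^{-1}f_1-1$ if $a=+$. The first two cases give (\ref{i23}). The third gives, over $D_1\cap D_3$,
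$$P_1f_3=[+,+]+R_1+u^{-1}f_1-1.$$
Subtracting this from (\ref{one}) gives (\ref{i13}). \hfill$\square$

\medskip
We now convert these identities into a flat connection on a plane. Below, $d_\zeta$ is the exterior derivative in $\zeta,\ol\zeta$ with $w$ held fixed.

\begin{theorem}\label{disc}
Let $\Delta\subset\C$ be an open disc. Let $\eta$ be a smooth real closed $1$-form on a neighborhood of $\C\setminus\Delta$, with $\int_{\pa\Delta}\eta=1$. There exist a smooth map $\Psi:\C\to\R^2$ with compact support in $\Delta$, and a strictly upper triangular $4\times4$ matrix $B$ of $1$-forms in $d\zeta,d\ol\zeta$, with these properties.
\begin{enumerate}
\item[(i)] The coefficients of $B$ are smooth on a neighborhood of
$$\{(w,\zeta)\in\C^2\times\C:\ \im w=\Psi(\zeta)\},$$
holomorphic in $w$, and $2\pi$-periodic in $\re w$.
\item[(ii)] $d_\zeta B+B\wedge B=0$.
\item[(iii)] $B=\eta E_{14}$ for $\zeta\notin\Delta$ and all $w$.
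\end{enumerate}
\end{theorem}

{\it Proof.} On the unit sphere $S^2\subset\R^3$ define
$$\Lambda(s)=s_1^2\,y^{23}+s_2^2\,y^{13}+s_3^2\,y^{12}.$$
By convexity, $\Lambda$ maps the circle $\{s_j=0\}$ into $D_j$. Choose $0<c<1/2$ so small that it maps the band $\{|s_j|\leq c\}$ into $D_j$ for $j=1,2,3$. Let $\sigma:\R\to\R$ be smooth, equal to $0$ on $(-\infty,-c]$ and to $1$ on $[c,\infty)$. Put $\sigma_j=\sigma(s_j)$. Define a strictly upper triangular matrix $\beta$ by
\begin{gather*}
\beta_{12}=f_1\,d\sigma_1,\qquad\beta_{23}=f_2\,d\sigma_2,\qquad\beta_{34}=f_3\,d\sigma_3,\\
\beta_{13}=P_1\sigma_2\,d\sigma_1-P_2\sigma_1\,d\sigma_2,\qquad
\beta_{24}=Q_2\sigma_3\,d\sigma_2-Q_3\sigma_2\,d\sigma_3,\\
\beta_{14}=R_1\sigma_2\sigma_3\,d\sigma_1-R_2\sigma_1\sigma_3\,d\sigma_2+R_3\sigma_1\sigma_2\,d\sigma_3 .
\end{gather*}
A series with subscript $j$ occurs only as a coefficient of $d\sigma_j$, and we read that term as zero outside the $j$-th band. Thus $\beta$ is smooth, and holomorphic in $(u,v)$, on the open set
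$$\{(u,v,s):\ y\in D_j\text{ whenever }|s_j|\leq c\}.$$
This set contains $\{y=\Lambda(s)\}$.

Let $F=d_s\beta+\beta\wedge\beta$. Clearly $F_{12}=F_{23}=F_{34}=0$, and
\begin{align*}
F_{13}&=(f_1f_2-P_1-P_2)\,d\sigma_1\wedge d\sigma_2,\\
F_{24}&=(f_2f_3-Q_2-Q_3)\,d\sigma_2\wedge d\sigma_3,\\
F_{14}&=(f_1Q_2-R_1-R_2)\,\sigma_3\,d\sigma_1\wedge d\sigma_2
+(R_2+R_3-P_2f_3)\,\sigma_1\,d\sigma_2\wedge d\sigma_3\\
&\quad+(R_3-R_1-f_1Q_3+P_1f_3)\,\sigma_2\,d\sigma_1\wedge d\sigma_3 .
\end{align*}
Where $d\sigma_i\wedge d\sigma_j\neq0$ we have $y\in D_i\cap D_j$. So Lemma \ref{series} gives
$$F=-\kappa E_{14},\qquad\kappa=\sigma_2\,d\sigma_1\wedge d\sigma_3 .$$
The form $\kappa$ is supported near $(0,1,0)$. There $\sigma_2=1$ and $(s_1,s_3)$ are coordinates, so $\int_{S^2}\kappa=\pm1$.

The point $s^0=(1,1,1)/\sqrt3$ lies in none of the bands. Choose a smooth map $g:\C\to S^2$, equal to $s^0$ outside a compact subset of $\Delta$, whose degree is such that $\int_\C g^*\kappa=1$. Put $y^0=\Lambda(s^0)$ and $\Psi=\Lambda\circ g-y^0$. Substitute
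$$u=e^{y^0_1-iw_1},\qquad v=e^{y^0_2-iw_2}.$$
Then $\im w=\Psi(\zeta)$ means precisely that $y=\Lambda(g(\zeta))$.

Extend $\eta|_{\C\setminus\Delta}$ to a smooth real form $\tilde\eta$ on $\C$, without changing $\eta$ near $\pa\Delta$. The form $g^*\kappa-d\tilde\eta$ has compact support in $\Delta$ and integral zero. After adding to $\tilde\eta$ a form compactly supported in $\Delta$, we may assume $d\tilde\eta=g^*\kappa$. Put
$$B=g^*\beta+\tilde\eta E_{14}.$$
The product of $E_{14}$ with a strictly upper triangular $4\times 4$ matrix is zero on either side, so (ii) holds. Properties (i) and (iii) follow from the construction. \hfill$\square$

\section{Construction of $CR$ vector bundles}

We detect holonomy by cohomology on a compact $CR$ submanifold. Let $C\subset\C\PP^2$ be a smooth cubic, and embed $C\times\C\PP^1$ in $\C\PP^5$ by the Segre map. Let $Y\subset\C^6$ be the intersection of the cone over this surface with the unit sphere. Then $Y$ is a compact strictly pseudoconvex $CR$ manifold of real dimension five, and a circle bundle over $C\times\C\PP^1$. Let
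$$\theta:Y\longrightarrow C\longrightarrow\R/\Z$$
be the projection followed by a nonconstant Lie group homomorphism. It is a submersion. Put $h_0=\dim H^{0,1}(Y)$, so that a trivial bundle of rank $r$ has $h=rh_0$. From now on $r\geq4$, and $4\times4$ matrices are completed by zeros to $r\times r$ matrices.

\begin{lemma}\label{dimension}
The function $h$ on bundles of rank $r$ over $Y$ has these properties.
\begin{enumerate}
\item[(i)] $h(c\,d\theta\,E_{14})<rh_0$ for every constant $c\neq0$.
\item[(ii)] If $A'$ is uniformly close enough to $A$, then $h(A')\leq h(A)$.
\item[(iii)] Let $A(x)$ be bundles, defined for real $x$ near $x_0$. Suppose that $x\mapsto A(x)$ extends holomorphically to a disc, with values in continuous forms. Then $h(A(x))$ is constant on a punctured real neighborhood of $x_0$, and $h(A(x_0))$ is at least this constant.
\end{enumerate}
\end{lemma}

{\it Proof.} (i) The $(0,1)$-part of $d\theta$ is not $\opa_Y$-exact. Otherwise we could average a primitive over the circle action and restrict it to $C\times\{\text{point}\}$. This would make a nonzero invariant $(0,1)$-form on the elliptic curve $C$ exact, which is impossible.

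The bundle in (i) has the trivial subbundle $\C e_1$, with trivial quotient of rank $r-1$. In the long exact cohomology sequence, the connecting map sends the constant section $e_4$ of the quotient to $c[d\theta]\neq0$. Hence $h\leq(h_0-1)+(r-1)h_0$.

(ii) Let $\lambda$ be the least positive eigenvalue of $\Box_A$. For $\phi\in\ker\Box_{A'}$ we have $\mathcal Q_A(\phi)\leq C'\sup|A-A'|^2\|\phi\|^2$. If $C'\sup|A-A'|^2<\lambda$, then the orthogonal projection of $\ker\Box_{A'}$ to $\ker\Box_A$ is injective.

(iii) The forms $\mathcal Q_{A(x)}$ have a common domain and depend analytically on $x$. So the $\Box_{A(x)}$ form a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich--Kato theorem \cite[Chapter VII, \S\S3--4]{K}, the eigenvalues near $0$ are given by finitely many real analytic functions of $x$ that vanish at $x_0$. Each of them either vanishes identically or has an isolated zero there. \hfill$\square$

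\medskip
We use coordinates $(z,\tau)\in\C^6\times\C$ and $(w_0,w')\in\C\times\C^2$, and write $x=\re w_0$. The next theorem gives one stable obstruction, with compact support and arbitrarily small size.

\begin{theorem}\label{block}
There are a closed ball $K\subset\R\times\C^7$ and a smooth map $\Phi(x,z,\tau)$ to $\R^3$, supported in the interior of $K$, with the following property. For all $\delta,\varepsilon>0$ the manifold
$$M=\{\im(w_0,w')=\delta\,\Phi(x,z,\tau)\}\subset\C^{10}$$
carries a strictly upper triangular $CR$ vector bundle $A$ of rank $r$ such that:
\begin{enumerate}
\item[(i)] $A$ is supported over the interior of $K$ and is $2\pi\delta$-periodic in $\re w'$. For fixed $\delta$, it tends to $0$ in $\mathcal C^\infty$ as $\varepsilon\to0$.
\item[(ii)] Let $W\subset M$ be an open set containing all points with $(x,z,\tau)\in K$ and $\re w'=0$. No bundle on $W$ that is uniformly close enough to $A$ is locally $CR$ trivializable at every point of $W$.
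\end{enumerate}
\end{theorem}

{\it Proof.} {\it Step 1: the manifold.} Extend $\theta$ to a submersion on a tubular neighborhood of $Y$ in $\C^6$. Regard it as a function independent of $\tau$ on a neighborhood of $Y\times\{0\}$ in $\C^7$. Choose a smooth $G:\C^7\to\C$, equal to $1$ outside a compact set and to $e^{2\pi i\theta}$ on a smaller bounded open neighborhood $N$ of $Y\times\{0\}$. Choose real cutoff functions as follows:
\begin{itemize}
\item $a\in\mathcal C_c^\infty(-1,1)$, with $a(0)=1$;
\item $\rho\in\mathcal C_c^\infty(-2,2)$, with $\rho=1$ on $[-1,1]$;
\item $\chi\in\mathcal C_c^\infty(\R\times N)$, with $\chi=1$ near $[-1,3]\times Y\times\{0\}$.
\end{itemize}
Take $\Psi$ and $B$ from Theorem \ref{disc}, with $\Delta=\{|\zeta|<1/2\}$ and $\eta=d\arg\zeta/2\pi$. Define $\Phi=(\Phi_0,\Phi')$ by
$$\Phi_0=\chi\,\re\big(\ol\tau\,(G-1)\big),\qquad\Phi'=\rho(x)\,\Psi(G).$$
Both have compact support. Moreover $\Phi_0=0$ on $\{\tau=0\}$, and $\Phi'=0$ on $\R\times N$ and on $\{x\geq2\}$. Hence $M$ contains
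\begin{align*}
Y_x&=\{z\in Y,\ \tau=0,\ w_0=x,\ w'=0\},&&-1<x<3,\\
\mathbb B_x&=\{|z|<2,\ \tau=0,\ w_0=x,\ w'=0\},&&2<x<3.
\end{align*}
Each $Y_x$ is a copy of $Y$. For $2<x<3$ it lies in the complex ball $\mathbb B_x$.

{\it Step 2: the bundle.} Outside $\supp\chi$, put
\begin{equation}\label{outer}
A=\big(G^*B\big)\big[\varepsilon a(x)\big],\qquad\text{with $B$ evaluated at }w=w'/\delta .
\end{equation}
We read this as zero for $x\notin\supp a$. For $|x|<1$ we have $\im(w'/\delta)=\Psi(G)$, so $A$ is defined and smooth.

In this region $\im w_0=0$, so $dx=dw_0$ belongs to $T'$. The coefficients of $B$ are holomorphic in $w'$. Thus the derivatives falling on $a(x)$ or on $w'$ contribute nothing to $\opa_MA$. Theorem \ref{disc}(ii) gives $\opa_MA+A\wedge A=0$.

Put $\varphi=a^3$. Over $(\R\times N)\setminus\supp\chi$, formula (\ref{outer}) reads $A=\varepsilon^3\varphi(x)\,d\theta\,E_{14}$. We extend this over $\R\times N$. Choose $\tilde\varphi\in\mathcal C_c^\infty(\C)$ with $\tilde\varphi=\varphi$ on $\R$ and with $\pa\tilde\varphi/\pa\ol w_0$ vanishing to infinite order on $\R$. Let $\hat\theta\in[0,1)$ be the representative of $\theta$. On the part of $M$ over $\R\times N$ define
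$$\omega=\tilde\varphi(w_0)\,d\theta+\hat\theta\,\frac{\pa\tilde\varphi}{\pa\ol w_0}(w_0)\,d\ol w_0 .$$
The function $\hat\theta$ is smooth up to the hypersurface $\{\theta=0\}$ from either side. On that hypersurface $G=1$, so $\im w_0=0$, and the factor multiplying $\hat\theta$ vanishes to infinite order. Hence $\omega$ is smooth. Off the hypersurface, $\omega=\opa_M(\hat\theta\,\tilde\varphi(w_0))$ as a $(0,1)$-form. By continuity, $\opa_M\omega=0$ everywhere.

At every point where $\Phi_0=0$ we have $\omega=\varphi(x)\,d\theta$. So the formula
$$A=\varepsilon^3\omega E_{14}\qquad\text{over }\R\times N$$
agrees with (\ref{outer}) on the overlap. Together they define a bundle on $M$.

The form $A$ has compact support in $(x,z,\tau)$, because $G$ is constant outside a compact set and $a,\tilde\varphi$ have compact support. Take $K$ large enough, independently of $\delta$ and $\varepsilon$, that its interior contains this support, that of $\Phi$, and $[-1,3]\times\{|z|\leq2\}\times\{0\}$. Then (i) holds.

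On $Y_0$ the bundle is $\varepsilon^3\,d\theta\,E_{14}$. By Lemma \ref{dimension}(i) and (ii), every bundle $A'$ on $W$ that is uniformly close enough to $A$ satisfies
\begin{equation}\label{small}
h(A'|_{Y_0})<rh_0 .
\end{equation}

{\it Step 3: local triviality forces analytic dependence on $x$.} Let $A'$ be any bundle on $W$ that is locally trivializable at every point. Near $\bigcup_xY_x$, the slice $M\cap\{w'=0\}$ is the hypersurface
$$\im w_0=\delta\,\re\big(\ol\tau\,(e^{2\pi i\theta(z)}-1)\big)$$
in $\C^8$. Its Levi form is the complex Hessian of the right hand side in $(z,\tau)$. At $\tau=0$ the $z\ol z$ block and the $\tau\ol\tau$ entry vanish. The $z_j\ol\tau$ entries are $\pi i\delta\,e^{2\pi i\theta}\,\pa\theta/\pa z_j$. They are not all zero, since $\theta$ is real and $d\theta\neq0$. So the Levi form has eigenvalues of both signs at every point of every $Y_x$, and Lewy's theorem applies there.

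Fix $x_0\in(-1,3)$. Cover $Y_{x_0}$ by finitely many open sets $U_\alpha\subset W$ carrying $CR$ frames $s_\alpha$. Identify each $Y_x$ with $Y$. Choose a partition of unity $\chi_\alpha$ on $Y$ and open sets $V_\alpha\supset\supp\chi_\alpha$ with $\ol V_\alpha\times\{x_0\}\subset U_\alpha$. The matrices $g_{\alpha\beta}=s_\alpha^{-1}s_\beta$ are $CR$. By Lewy's theorem and compactness, $g_{\alpha\beta}(z,x)$ extends holomorphically in $x$ to a disc about $x_0$, smoothly in $z$ near $\ol V_\alpha\cap\ol V_\beta$. Set
$$t(z,x)=\sum_\beta\chi_\beta(z)\,s_\beta(z,x)\,s_\beta(z,x_0)^{-1}.$$
This is the identity matrix at $x=x_0$, so it is invertible for $x$ near $x_0$. On $V_\alpha$ we have $t=s_\alpha t_\alpha$, where
$$t_\alpha=\sum_\beta\chi_\beta(z)\,g_{\alpha\beta}(z,x)\,s_\beta(z,x_0)^{-1}$$
is holomorphic in $x$. In the frame $t$, the bundle $A'|_{Y_x}$ has connection form $t_\alpha^{-1}\opa_Yt_\alpha$ on $V_\alpha$. This family satisfies the hypothesis of Lemma \ref{dimension}(iii).

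Since $(-1,3)$ is connected, there is an integer $m$ such that $h(A'|_{Y_x})=m$ outside a discrete subset of $(-1,3)$, and $h(A'|_{Y_x})\geq m$ for every $x\in(-1,3)$.

{\it Step 4: conclusion.} For $2<x<3$ the bundle $A'$ is trivial on the ball $\mathbb B_x$, by (b) of Section 2. It is therefore trivial on $Y_x$, so $m=rh_0$. Hence $h(A'|_{Y_0})\geq rh_0$. This contradicts (\ref{small}) when $A'$ is close to $A$, and proves (ii). \hfill$\square$

\section{Proof of the main theorems}

{\it Proof of Theorem \ref{main}.} First let $(n,k)=(7,3)$. Choose real numbers $x_j$ and $r_j>0$ so that the affine maps
$$(w_0,z,\tau,w')\longmapsto(x_j+r_jw_0,\ r_jz,\ r_j\tau,\ w')$$
carry $K$ to pairwise disjoint balls $K_j$ in the unit ball of $\R\times\C^7$, converging to the origin. These maps are holomorphic. They transport the manifold and the bundle of Theorem \ref{block} to a graph and a bundle that differ from the flat ones only over $K_j$.

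Choose $\delta_j$, the reciprocal of an integer, so that the $j$-th graphing function has $\mathcal C^j$ norm less than $2^{-j}$. Then choose $\varepsilon_j$ so that the $j$-th connection form, written as a matrix of ordinary $1$-forms, has $\mathcal C^j$ norm less than $2^{-j}$. Sum the graphing functions, and sum the connection forms.

Both sums are smooth. They define a manifold $M$ and a matrix $A$, which agree with the $j$-th block over a neighborhood of $K_j$. The equation $\opa_MA+A\wedge A=0$ holds wherever $(x,z,\tau)\neq0$, and hence everywhere.

Let $p$ be the origin and $U$ a neighborhood of $p$. For large $j$, the set $U$ contains all points of $M$ over $K_j$ with $\re w'=0$. Theorem \ref{block}(ii), applied to this block, gives the required $\gamma$.

The data are $2\pi$-periodic in $\re w'$, and in the remaining coordinates of $M$ they are supported in the unit ball. They therefore define a compact $CR$ manifold and a bundle in the torus $\C^{10}/(2\pi\Z+2\pi i\Z)^{10}$. Since $A$ is strictly upper triangular, $E$ is an iterated extension of trivial line bundles. For $t\neq0$ the bundles $A[t]$ are conjugate to $A$ by constant diagonal matrices, and they tend to $0$ with $t$.

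For larger $n$ and $k$, take the product of $M$ with $n-7$ elliptic curves and with $k-3$ circles, each lying in an elliptic curve, and pull $E$ back. A nearby locally trivializable bundle would restrict to one on a slice isomorphic to $M$. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{involutive}.} We use coordinates $(x,t)\in\R^6\times\R^7$. We first construct one structure that has a hyperbolic closed orbit and differs from the span of the $\pa/\pa t_j$ only over a compact set in $t$.

{\it Step 1: six connections with disjoint supports.} For $j=1,\dots,6$ let $\Delta_j=\{|\zeta-j|<1/4\}$. Let $\sigma:\R\to\R$ be smooth, equal to $0$ on $(-\infty,-1/8]$ and to $1$ on $[1/8,\infty)$. Put $\eta_j=-d\,\sigma(\re\zeta-j)$ for $\im\zeta>0$, and $\eta_j=0$ for $\im\zeta\leq0$. This is a smooth closed form near $\C\setminus\Delta_j$, with period $1$. Theorem \ref{disc} gives $\Psi_j$ and $B_j$. They are supported in the pairwise disjoint strips $\{|\re\zeta-j|\leq1/4\}$.

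Let $(p_j,q_j)$ run through
$$(1,2),\ (2,1),\ (3,4),\ (4,3),\ (5,6),\ (6,5),$$
and label the other four indices $a_j,b_j,c_j,d_j$. Let $\hat\Psi_j$ be the map to $\R^6$ whose components $c_j,d_j$ are those of $\Psi_j$ and whose other components vanish.

Embed a solid torus $\mathcal T=S^1\times\{y\in\R^6:|y|<1\}$ in $\R^7$, with angular coordinate $\theta\in\R/2\pi\Z$. Choose a smooth $G:\R^7\to\C$, equal to $10e^{i\theta}$ on $\mathcal T$ and constant outside a compact set, with value $10$ there. Choose a cutoff $\chi(y)$, compactly supported in the unit ball and equal to $1$ near $0$. For $\delta,\varepsilon>0$ set
$$Z=x+i\delta\Big(\sum_j\hat\Psi_j(G(t))+\chi(y)\,y\Big)\in\C^6,$$
the last term being zero outside $\mathcal T$.

Let $\mathbf B_j$ be the $6\times6$ matrix that acts on the coordinates $(Z_{p_j},Z_{a_j},Z_{b_j},Z_{q_j})$ as $(G^*B_j)[\varepsilon]$, evaluated at $w=(Z_{c_j},Z_{d_j})/\delta$. Its other entries are zero. It is well defined. If $G(t)\in\Delta_j$, then $t\notin\mathcal T$ and $\im w=\Psi_j(G(t))$. If $G(t)\notin\Delta_j$, then $B_j$ does not depend on $w$.

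Put $\mathbf B=\sum_j\mathbf B_j$, and let $T'$ be spanned by the components of
$$\vartheta=dZ+\mathbf BZ .$$
They are independent, since $\vartheta$ equals $dx$ modulo the $dt_j$. Modulo $\vartheta$ we have
$$d\vartheta\equiv(d\mathbf B+\mathbf B\wedge\mathbf B)Z .$$
Near any point at most one $\mathbf B_j$ is nonzero, and for that $j$ we have $dZ_{c_j}=\vartheta_{c_j}$ and $dZ_{d_j}=\vartheta_{d_j}$. So Theorem \ref{disc}(ii) gives $d\vartheta\equiv0$. We obtain an involutive structure $\V$ of corank $6$.

{\it Step 2: a stable closed orbit.} Consider the circle $\Gamma=\{x=0,\ y=0\}$. Near $\Gamma$ we have $Z=x+i\delta y$, so $(Z,\theta)$ are coordinates. There
$$\vartheta=dZ+\alpha(\theta)Z\,d\theta,\qquad\alpha\,d\theta=\varepsilon^3\sum_j(G^*\eta_j)\,E_{p_jq_j}.$$
Thus $\V+\ol\V$ is the whole complexified tangent bundle near $\Gamma$. The line bundle $\V\cap\ol\V$ is spanned by the real vector field $\Xi$ with flow
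$$\dot\theta=1,\qquad\dot Z=-\alpha(\theta)Z .$$
The circle $\Gamma$ is a closed orbit. Its return map on $\{\theta=0\}$ is the product of the six matrices $I-\varepsilon^3E_{p_jq_j}$, in the order in which the strips are crossed. This product is block diagonal, with three $2\times2$ blocks of determinant $1$ and trace $2+\varepsilon^6$. So $1$ is not an eigenvalue.

Let $\V'$ be $\mathcal C^1$-close to $\V$ near $\Gamma$. Then $\V'+\ol{\V'}$ is still everything, and $\V'\cap\ol{\V'}$ is spanned by a real vector field $\Xi'$ with $\Xi'\theta=1$ that is $\mathcal C^1$-close to $\Xi$. By the implicit function theorem, the return map $H$ of $\Xi'$ has a fixed point $q$ near $Z=0$, and $dH(q)$ does not have the eigenvalue $1$.

If $f$ is a $\mathcal C^1$ solution of $\V'$ near $\Gamma$, on a neighborhood containing this orbit, then $\Xi'f=0$. Hence $f\circ H=f$ near $q$ on $\{\theta=0\}$. So $df(q)$ vanishes on the tangent space of that section. It also vanishes on $\Xi'$, and therefore $df(q)=0$.

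{\it Step 3: accumulation.} By translations and dilations in $t$, move the support of $\vartheta-dx$ into pairwise disjoint balls converging to $t=0$. For the $m$-th copy $\vartheta^{(m)}$, choose first $\delta$ and then $\varepsilon$ so small that $\vartheta^{(m)}-dx$ has $\mathcal C^m$ norm less than $2^{-m}$ on $\{|x|\leq m\}$. The components of
$$dx+\sum_m\big(\vartheta^{(m)}-dx\big)$$
are smooth and independent. They define a structure that is involutive for $t\neq0$, and hence everywhere. Every neighborhood of the origin contains one of the circles $\Gamma$, and Step 2 applies there. \hfill$\square$

\bigskip
{\it Remark.} The limits of these results are as follows. In Theorem \ref{main} the base $M$ is held fixed. The structure in Theorem \ref{involutive} is not a $CR$ structure, and that theorem excludes first integrals on $U$, not integrability near each point of $U$. We do not prove that some $CR$ structure fails to be a limit of embeddable ones when arbitrary perturbations are allowed. We also do not know whether Theorem \ref{main} holds over hypersurfaces, or in ranks two and three. In rank one it is false, by the approximate Poincar\'e lemma.

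\end{document}
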